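\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\Fb}{\overline{F}}
\newcommand{\RV}{\textsc{rv}}

\begin{document}

\title{A Short Proof of Near-Adaptivity on Countable Alphabets: The ETAC-Code on Fr\'echet Envelope Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the lossless coding of memoryless sources on the positive integers whose probabilities lie below an unknown heavy-tailed envelope. Boucheron, Gassiat and Ohannessian showed that on each such class their \textsc{etac}-code has redundancy at most $(5/2+o(1))\,m_n\log n$, while the minimax redundancy is at least a constant times $m_n$. Here $n$ is the message length and $m_n$ is a threshold determined by the envelope.

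We give a short proof of this theorem, for the same code, with $2$ in place of $5/2$. Bounding the likelihood by the reciprocal of a multinomial coefficient splits the redundancy into one explicit term per symbol. The mean and variance of a single binomial count then control the random threshold. No exponential concentration inequality, Tauberian theorem or regret bound for mixture codes is needed. A separate appendix shows that the exact constant is $1$.
\end{abstract}

%======================================================================
\section{Introduction}
%======================================================================

A message $x_{1:n}=x_1,\dots,x_n$ of positive integers is to be described by a binary prefix code, using $\ell(x_{1:n})$ bits. The message is drawn from a \emph{stationary memoryless source}: the symbols $X_1,\dots,X_n$ are independent, with common probability mass function $P$ on $\Np$ and joint law $P^n$. Logarithms are to base $2$.

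\subsection{Universal source coding}

By Kraft's inequality, $Z_n=\sum_{x_{1:n}}2^{-\ell(x_{1:n})}\le 1$. The code therefore defines a \emph{coding probability} $Q_n=2^{-\ell}/Z_n$, whose \emph{redundancy} satisfies
\begin{equation}\label{eq:kraft}
D(P^n,Q_n)=\EXP\log\frac{P^n(X_{1:n})}{Q_n(X_{1:n})}
\le \EXP\bigl[\ell(X_{1:n})+\log P^n(X_{1:n})\bigr].
\end{equation}
For a class $\Lambda$ of sources, the \emph{maximal} and \emph{minimax} redundancies are
\[
R^+(Q_n,\Lambda_n)=\sup_{P\in\Lambda}D(P^n,Q_n),\qquad
R^+(\Lambda_n)=\inf_{Q}R^+(Q,\Lambda_n),
\]
where $Q$ ranges over all probability distributions on $\Np^n$.

\subsection{Adaptive source coding}

A code is \emph{near-adaptive} over a collection of classes if $R^+(Q_n,\Lambda_n)=O_\Lambda(\log n)\,R^+(\Lambda_n)$ for each class $\Lambda$ in the collection. Boucheron, Garivier and Gassiat \cite{BGG09} introduced envelope classes, together with codes that censor large symbols and send them separately. Adaptive codes for light-tailed envelopes followed in \cite{Bon11,BBG14}. Boucheron, Gassiat and Ohannessian \cite{BGO15} then designed the expanding threshold auto-censoring code, or \textsc{etac}-code. Their main theorem is its near-adaptivity over heavy-tailed envelope classes.

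Poisson sampling has since given sharper estimates of the minimax redundancy \cite{AJOS14,BBG16}. Ben-Hamou, Boucheron and Gassiat \cite{BBG16} also constructed a different code that loses only a factor $\log\log n$. For the \textsc{etac}-code itself, the only analysis we know of is that of \cite{BGO15}.

\subsection{Contributions and organization of the paper}

We prove the main theorem of \cite{BGO15} by elementary means. The original upper bound treats the two parts of the codeword separately. It relies on a regret bound for Krichevsky--Trofimov mixtures, on the self-bounding property of the empirical threshold, on Bernstein's inequality to locate the median of that threshold, and on De Bruijn conjugacy. The original lower bound relies on a Tauberian theorem and on occupancy estimates for an infinite urn scheme. Three observations replace these tools.
\begin{enumerate}[(i)]
\item If $x_i$ occurs $c_i$ times in $x_{1:i}$, then $P^n(x_{1:n})\le\prod_i c_i/i$. This product can be compared with the coding probabilities one factor at a time.
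\item A censored symbol ranks among the largest seen so far. One binomial count, the number of symbols above a deterministic level, bounds this rank, the threshold, and the number of distinct symbols.
\item For the lower bound, the prior may depend on $n$. It can then use finitely many rare symbols, all of the same probability, and its Bayes redundancy has a closed form.
\end{enumerate}
The inequality in (i) is standard in the method of types. The use of exchangeability to bound the probability of censoring comes from \cite[Lemma 10]{BGO15}. The prior in (iii) is a finite, equal-weight version of the one in \cite[Section V]{BGO15}, and priors on pairs of symbols already appear in \cite{BGG09}.

Sections \ref{sec:env} and \ref{sec:code} define the classes and the code, and Section \ref{sec:main} states the theorem. The lower bound is in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. Appendix \ref{app:rv} states the three textbook facts on regular variation that we use, and Appendix \ref{app:proofs} proves the lemmas. Appendix \ref{app:sharp}, on the exact constant, is not needed for the theorem.

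%======================================================================
\section{Envelope Classes}\label{sec:env}
%======================================================================

\begin{dfn}[\textsc{envelope class}]
Let $f:\Np\to(0,1]$ satisfy $1<\sum_j f(j)<\infty$. The class $\Lambda(f)$ consists of the memoryless sources with $P(j)\le f(j)$ for all $j$. Its \emph{tail function} is $\Fb(k)=\min\{1,\sum_{j>k}f(j)\}$ for integers $k\ge0$, extended to a continuous non-increasing function on $[0,\infty)$.
\end{dfn}

Any such extension will do, including the smoothed one of \cite{BGO15}. Every source in the class satisfies $\PROB\{X_1>k\}\le\Fb(k)$ for integer $k$.

A measurable, eventually positive function $h$ is \emph{regularly varying} with index $\beta$, written $h\in\RV(\beta)$, if $h(st)/h(t)\to s^\beta$ as $t\to\infty$ for each $s>0$.

\begin{dfn}[\textsc{fr\'echet envelope class}]
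The class $\Lambda(f)$ is a \emph{Fr\'echet max-stable envelope class} with index $\gamma>0$ if $\Fb\in\RV(-1/\gamma)$.
\end{dfn}

This is the classical equivalent form of the condition that $1-\Fb$ lie in the Fr\'echet maximum domain of attraction; see \cite[Section II-B]{BGO15}.

%======================================================================
\section{The ETAC-code}\label{sec:code}
%======================================================================

\subsection{Construction of the code}

We use the code defined by the formulas of \cite[Section III-A]{BGO15} and analyzed in Section VI of that paper. Let $x_{1,i}\ge\dots\ge x_{i,i}$ be the non-increasing rearrangement of $x_{1:i}$. The \emph{empirical thresholds} are
\[
M_0=0,\qquad M_i=\min\bigl(\{i\}\cup\{1\le k\le i: x_{k,i}\le k\}\bigr).
\]
Symbol $x_i$ is \emph{censored} if $x_i>M_{i-1}$, and $\xi_i$ denotes the indicator of this event.\footnote{The transmission of $x_1$ is left implicit in \cite{BGO15}. With $M_0=0$ it is sent as a censored symbol, and our bounds include its cost.} The \emph{count} and the \emph{rank} of $x_i$ are
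\[
c_i=\#\{k\le i:x_k=x_i\},\qquad r_i=\#\{k\le i:x_k\ge x_i\}.
\]

Each censored symbol is replaced by the escape symbol $0$, and a final $0$ is appended. The resulting string goes to an arithmetic coder with weights of Krichevsky--Trofimov type \cite{KT81}. At step $i$, the letter $j\in\{0,\dots,M_{i-1}\}$ has weight $(2n^j_{i-1}+1)/(2i-1+M_{i-1})$, where $n^j_{i-1}$ counts the occurrences of $j$ in $x_{1:i-1}$. In particular $n^0_{i-1}=0$, and the weights sum to at most $1$. The weights actually used are
\begin{equation}\label{eq:q}
q_i=\frac{1}{2i-1+M_{i-1}}\times
\begin{cases}2c_i-1&\text{if }\xi_i=0,\\ 1&\text{if }\xi_i=1,\end{cases}
\qquad q_{n+1}=\frac1{2n+1+M_n}.
\end{equation}

Each $0$ closes a block of the arithmetic code. The codeword of a block has length $\sum\log(1/q_i)$, summed over the block, plus between $0$ and $2$ bits of rounding. It is followed by the Elias codeword \cite{Eli75} of $x_i-M_{i-1}+1$, or of $1$ at the end of the message. As in \cite{BGO15}, the Elias codeword of $y$ has length $\lambda(y)=b(y)+2b(b(y))$, where $b(y)=\lfloor\log y\rfloor+1$. Thus $\lambda$ is non-decreasing, $\lambda(1)=3$, and for each $\epsilon>0$ there is a constant $C_\epsilon$ such that
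\begin{equation}\label{eq:elias}
\lambda(x+1)+3\le(1+\epsilon)\log x+C_\epsilon\qquad(x\in\Np).
\end{equation}

\subsection{The empirical and exact thresholds}

We need two deterministic properties of $M_i$. Let $T_i(v)=\#\{k\le i:x_k>v\}$. For $1\le k\le i$, the condition $x_{k,i}\le k$ means $T_i(k)<k$. Given an integer $u\ge1$, the number $k=1+\max\{u,T_i(u)\}$ satisfies $T_i(k)\le T_i(u)<k$. Since also $M_i\le i$, we get
\begin{equation}\label{eq:threshold}
M_i\le 1+\max\{u,T_i(u)\}.
\end{equation}
Next, $T_i(M_i)\le M_i$, because either $M_i=i$ or $T_i(M_i)<M_i$. If $x_i$ is censored, then $r_i\le 1+T_{i-1}(M_{i-1})$. Hence
\begin{equation}\label{eq:rank}
\xi_i=1\quad\Longrightarrow\quad c_i\le r_i\le M_{i-1}+1\le x_i .
\end{equation}

The map $x\mapsto x/\Fb(x)$ is a continuous increasing bijection of $[0,\infty)$. Let $m$ be its inverse. The \emph{exact threshold} is $m_n=m(n)$, the solution of $n\Fb(m_n)=m_n$. We work with $u_n=\lceil m_n\rceil$, which satisfies
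\begin{equation}\label{eq:u}
1\le u_n\le n,\qquad n\Fb(u_n)\le u_n,\qquad u_n\sim m_n\to\infty .
\end{equation}
The Fr\'echet assumption enters the proof only through the next lemma.

\begin{lem}[\textsc{exact thresholds}]\label{lem:rv}
For a Fr\'echet envelope class with index $\gamma$:
\begin{enumerate}[(i)]
\item if $s>0$ and $v_n\sim s\,u_n$, then $\Fb(v_n)\sim s^{-1/\gamma}u_n/n$;
\item there is a constant $A$ such that $\sum_{k\ge0}\Fb(2^ku_n)\le A\,u_n/n$ for all $n$;
\item $\sum_{i=1}^n (u_i\log u_i)/i\sim m_n\log n$.
\end{enumerate}
\end{lem}

%======================================================================
\section{Main Results}\label{sec:main}
%======================================================================

The following is \cite[Theorem 4]{BGO15}, with $5/2$ lowered to $2$.

\begin{thm}[\textsc{near-adaptivity on fr\'echet classes}]\label{th:main}
Let $Q_n$ be the coding probability of the \textsc{etac}-code. Let $\Lambda=\Lambda(f)$ be a Fr\'echet max-stable envelope class with index $\gamma$ and exact thresholds $(m_n)$, and suppose that $f$ is ultimately non-increasing. There is $\kappa_\gamma>0$, depending only on $\gamma$, such that for all large $n$
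\[
\kappa_\gamma m_n\le R^+(\Lambda_n)\le R^+(Q_n,\Lambda_n)\le(2+o_\Lambda(1))\,m_n\log n .
\]
Consequently $R^+(Q_n,\Lambda_n)\le(2/\kappa_\gamma+o_\Lambda(1))\,(\log n)\,R^+(\Lambda_n)$.
\end{thm}

\begin{proof}
The first inequality is \eqref{eq:lower} in Section \ref{sec:lower}. The second holds by definition. The third is \eqref{eq:upper} in Section \ref{sec:upper}, whose proof does not use the monotonicity of $f$.
\end{proof}

With a little more work, the same lemmas give the exact constant.

\begin{prop}[\textsc{exact redundancy of the code}]\label{prop:sharp}
Under the assumptions of Theorem \ref{th:main}, $R^+(Q_n,\Lambda_n)\sim m_n\log n$.
\end{prop}

%======================================================================
\section{Minimax Redundancy of Fr\'echet Envelope Classes}\label{sec:lower}
%======================================================================

We hide one bit in each of $u_n$ pairs of rare symbols. On average, any code pays one bit for each pair that the message visits.

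\subsection{Building a finite Bayes model}

Fix an integer $a$ such that $\sum_{j\le a}f(j)\ge1$ and $f$ is non-increasing beyond $a$. Let $P_*$ be the distribution on $\{1,\dots,a\}$ proportional to $f$, so that $P_*\le f$. Put
\[
\eta=\tfrac12\bigl(3^{-1/\gamma}-4^{-1/\gamma}\bigr)\in(0,1),\qquad u=u_n .
\]
For large $n$ we have $u\ge a$, and monotonicity and Lemma \ref{lem:rv}(i) give
\[
f(3u)\ge\frac{\Fb(3u)-\Fb(4u)}{u}\sim\frac{2\eta}{n}.
\]
Thus, for large $n$, $f(j)\ge\eta/n$ whenever $u<j\le3u$. The class $\Lambda$ then contains all the distributions
\[
P_\theta=\Bigl(1-\frac{\eta u}{n}\Bigr)P_*+\frac{\eta}{n}\sum_{k=1}^{u}\delta_{\theta_ku+k},
\qquad\theta\in\{1,2\}^u,
\]
where $\delta_j$ is the point mass at $j$.

\subsection{Computing the Bayes redundancy}

Let $\overline P=2^{-u}\sum_\theta P_\theta^n$. Let $K(x)$ be the number of pairs $\{u+k,2u+k\}$, $1\le k\le u$, that the message $x=x_{1:n}$ visits. Suppose $P^n_\theta(x)>0$. Then $P^n_{\theta'}(x)$ equals $P^n_\theta(x)$ if $\theta'$ agrees with $\theta$ on the visited pairs, and vanishes otherwise. Hence $\overline P(x)=2^{-K(x)}P_\theta^n(x)$, and
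\[
D(P^n_\theta,\overline P)=\EXP_\theta K(X_{1:n})=u\bigl(1-(1-\eta/n)^n\bigr)\ge(1-\mathrm e^{-\eta})\,m_n .
\]
For every distribution $Q$ on $\Np^n$,
\[
R^+(Q,\Lambda_n)\ge2^{-u}\sum_\theta D(P^n_\theta,Q)
=2^{-u}\sum_\theta D(P^n_\theta,\overline P)+D(\overline P,Q).
\]
The last term is non-negative. With $\kappa_\gamma=1-\mathrm e^{-\eta}$ we obtain, for all large $n$,
\begin{equation}\label{eq:lower}
R^+(\Lambda_n)\ge\kappa_\gamma m_n .
\end{equation}

%======================================================================
\section{Analysis of the ETAC-Code}\label{sec:upper}
%======================================================================

\subsection{Distribution-free bounds}

The first lemma charges the excess length of the whole codeword to individual symbols. The second bounds the mean of the quantities involved. Neither refers to an envelope.

\begin{lem}[\textsc{codelength}]\label{lem:length}
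For every $P$ and every message $x_{1:n}$,
\[
\ell(x_{1:n})+\log P^n(x_{1:n})\le\log(3n+1)+5+\sum_{i=1}^n\Delta_i,
\]
where
\[
\Delta_i=\frac{M_{i-1}}{i}+\frac1{c_i}+\xi_i\bigl(\log c_i+\lambda(x_i+1)+3\bigr).
\]
\end{lem}

\begin{lem}[\textsc{one binomial count}]\label{lem:count}
Let $X_1,\dots,X_i$ be independent with the same law on $\Np$. Let $u\ge1$ be an integer with $i\,\PROB\{X_1>u\}\le u$, and put $w=u+\sqrt u+2$. Then
\[
\EXP M_{i-1}\le w,\qquad \EXP\frac1{c_i}\le\frac{2u}{i},\qquad \EXP\xi_i\le\frac wi .
\]
Moreover $\PROB\{r_i\le v\}\le v/i$ for every $v\ge0$.
\end{lem}

\subsection{Bounding the maximal redundancy}

Let $P\in\Lambda$ and $\epsilon>0$. By \eqref{eq:u}, Lemma \ref{lem:count} applies at step $i$ with $u=u_i$. Write $w_i=u_i+\sqrt{u_i}+2$. Counting the doublings needed to reach $X_i$ from $u_i$ gives
\[
\xi_i\log X_i\le\xi_i\log u_i+\sum_{k\ge0}\IND\{X_i>2^ku_i\}.
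\]
By Lemma \ref{lem:count} and Lemma \ref{lem:rv}(ii), therefore,
\begin{equation}\label{eq:logX}
\EXP[\xi_i\log X_i]\le\frac{w_i\log u_i+Au_i}{i}.
\end{equation}
A censored symbol has $c_i\le X_i$ by \eqref{eq:rank}. In view of \eqref{eq:elias}, the last term of $\Delta_i$ is then at most $\xi_i\bigl((2+\epsilon)\log X_i+C_\epsilon\bigr)$. Lemma \ref{lem:count} and \eqref{eq:logX} yield
\[
\EXP\Delta_i\le\frac{(2+\epsilon)(w_i\log u_i+Au_i)+(1+C_\epsilon)w_i+2u_i}{i}.
\]
The right-hand side does not depend on $P$, and it is equivalent to $(2+\epsilon)(u_i\log u_i)/i$ as $i\to\infty$. By Lemma \ref{lem:rv}(iii), its sum over $i\le n$ is equivalent to $(2+\epsilon)m_n\log n$. Also $\log(3n+1)+5=o(m_n\log n)$. Since $\epsilon$ is arbitrary, \eqref{eq:kraft} and Lemma \ref{lem:length} give
\begin{equation}\label{eq:upper}
R^+(Q_n,\Lambda_n)\le(2+o_\Lambda(1))\,m_n\log n .
\end{equation}

\appendices

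%======================================================================
\section{Regular variation}\label{app:rv}
%======================================================================

Let $h\in\RV(\beta)$. The following facts are used only for Lemma \ref{lem:rv}(iii).
\begin{enumerate}[(a)]
\item If $\beta>0$ and $h$ is continuous and strictly increasing, then $h^{-1}\in\RV(1/\beta)$ \cite[Theorem 1.5.12]{BGT}.
\item $\log h(t)/\log t\to\beta$ as $t\to\infty$ \cite[Proposition 1.3.6]{BGT}.
\item (Karamata) If $\beta>-1$ and $h$ is locally bounded on $[0,\infty)$, then $\int_0^t h(s)\,\mathrm ds\sim t\,h(t)/(\beta+1)$ \cite[Proposition 1.5.8]{BGT}.
\end{enumerate}

%======================================================================
\section{Proofs of the Lemmas}\label{app:proofs}
%======================================================================

\begin{proof}[Proof of Lemma \ref{lem:rv}]
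(i) For $0<\epsilon<s$ and large $n$, $\Fb(v_n)$ lies between the two quantities $\Fb((s\pm\epsilon)m_n)\sim(s\pm\epsilon)^{-1/\gamma}m_n/n$. Let $\epsilon\to0$.

(ii) Fix $\rho\in(2^{-1/\gamma},1)$. Then $\Fb(2x)\le\rho\Fb(x)$ for all large $x$. So the ratio $\sum_{k\ge0}\Fb(2^ku)/\Fb(u)$ is finite for every $u\in\Np$, and at most $1/(1-\rho)$ for all but finitely many $u$. Take $A$ to be its supremum and use \eqref{eq:u}.

(iii) Put $\alpha=\gamma/(1+\gamma)$. The function $x/\Fb(x)$ is in $\RV(1/\alpha)$. Hence $m\in\RV(\alpha)$ by (a), and $\log m(t)\sim\alpha\log t$ by (b). Let $h$ be the step function equal to $(u_i\log u_i)/i$ on $[i-1,i)$. As $m$ is monotone and regularly varying, $m(t+1)\sim m(t)$. Thus $h(t)\sim\alpha\,m(t)(\log t)/t$ and $h\in\RV(\alpha-1)$. By (c), the sum in (iii), which equals $\int_0^nh$, is equivalent to $nh(n)/\alpha\sim m_n\log n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:length}]
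The successive occurrences of a symbol $j$ have counts $1,2,\dots,n_n^j$, so $\prod_ic_i=\prod_jn_n^j!$. The message therefore has $n!/\prod_ic_i$ distinct rearrangements. They are equally likely under $P^n$, whence
\[
P^n(x_{1:n})\le\prod_{i=1}^n\frac{c_i}{i}.
\]
The final escape costs $\log(1/q_{n+1})\le\log(3n+1)$ bits, plus at most $2$ bits of rounding and $\lambda(1)=3$ Elias bits. Each censored symbol causes at most $2$ bits of rounding and $\lambda(x_i+1)$ Elias bits. Hence
\[
\ell(x_{1:n})+\log P^n(x_{1:n})\le\log(3n+1)+5+
\sum_{i=1}^n\Bigl[\log\frac{c_i}{iq_i}+\xi_i\bigl(\lambda(x_i+1)+2\bigr)\Bigr].
\]
By \eqref{eq:q},
\[
\log\frac{c_i}{iq_i}=\log\frac{2i-1+M_{i-1}}{2i}+
\begin{cases}
-\log\bigl(1-\frac1{2c_i}\bigr)&\text{if }\xi_i=0,\\[2pt]
1+\log c_i&\text{if }\xi_i=1.
\end{cases}
\]
The first term on the right is at most $M_{i-1}(\log\mathrm e)/(2i)\le M_{i-1}/i$. By convexity, $-\log(1-t/2)\le t$ on $[0,1]$, so the second term is at most $1/c_i$ when $\xi_i=0$. Each bracket in the sum is thus at most $\Delta_i$.
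\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
The count $T=T_i(u)$ is binomial, with mean and variance at most $u$. Put $W=2+\max\{u,T\}$. Then
\[
\EXP W\le2+u+\EXP|T-\EXP T|\le w .
\]
By \eqref{eq:threshold} and $T_{i-1}(u)\le T$, we have $M_{i-1}+1\le W$. This proves the first bound.

Now condition on the order statistics $X_{1,i}\ge\dots\ge X_{i,i}$, which fixes $T$ and $W$. By exchangeability we may represent $X_i$ as $X_{J,i}$, with $J$ uniform on $\{1,\dots,i\}$.

A symbol of multiplicity $c$ is selected with probability $c/i$, so it contributes $1/i$ to the conditional mean of $1/c_i$. There are at most $u+T$ distinct symbols. Hence $\EXP[1/c_i]\le(u+\EXP T)/i\le2u/i$.

Finally, $r_i\ge J$, with or without ties. So for every $v\ge0$ the conditional probability of $\{r_i\le v\}$ is at most $v/i$, which gives the last claim. By \eqref{eq:rank}, censoring implies $r_i\le M_{i-1}+1\le W$. Taking $v=W$ and averaging gives $\EXP\xi_i\le\EXP W/i\le w/i$.
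\end{proof}

%======================================================================
\section{The exact constant}\label{app:sharp}
%======================================================================

We prove Proposition \ref{prop:sharp}. Its lower half quantifies a remark of \cite{BBG16}, that the \textsc{etac}-code gives the escape symbol too little weight. Write $d_i=(u_i\log u_i)/i$, so that $\sum_{i\le n}d_i\sim m_n\log n$.

\subsection{Upper bound}

In Section \ref{sec:upper}, the terms of $\Delta_i$ other than $\xi_i\log c_i$ have total mean at most $(1+\epsilon+o(1))d_i$. It therefore suffices to show that $\EXP[\xi_i\log c_i]=o(d_i)$ uniformly over $\Lambda$.

Fix $s>0$, put $v=\lceil su_i\rceil$, and let $i$ be large. If $X_i\le2v$ is censored, then $c_i\le r_i\le2v$ by \eqref{eq:rank}. This has probability at most $2v/i$ by Lemma \ref{lem:count}. For $j>2v$, monotonicity gives $f(j)\le\Fb(v)/v$, so
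\[
\EXP[c_i\mid X_i=j]=1+(i-1)P(j)\le1+i\Fb(v)/v .
\]
Using $\log c_i\le c_i$ in this second case, and then Lemma \ref{lem:rv}(i), we get
\[
\EXP[\xi_i\log c_i]\le\frac{2v}{i}\log(2v)+\Fb(v)\Bigl(1+\frac{i\Fb(v)}{v}\Bigr)=(2s+o(1))\,d_i .
\]
Since $s$ is arbitrary, the claim follows.

\subsection{Lower bound}

Choose $a'\ge a$ with $\Fb(a')<1$. Let $P\in\Lambda$ equal $(1-\Fb(a'))P_*$ up to $a'$, and equal $f$ beyond $a'$. We first show that $\pi_i=\EXP\xi_i$ satisfies $\pi_i\sim u_i/i$.

Fix $s>1$ and put $v=\lceil su_i\rceil$. By \eqref{eq:threshold} and Chebyshev's inequality,
\[
\PROB\{M_{i-1}>v\}\le\PROB\{T_i(u_i)\ge v\}\le\frac{1}{(s-1)^2u_i}\longrightarrow0 .
\]
As $X_i$ is independent of $M_{i-1}$, it follows that $\pi_i\ge(1-o(1))\Fb(v)\sim s^{-1/\gamma}u_i/i$. Letting $s\downarrow1$, and using Lemma \ref{lem:count} for the reverse bound, gives $\pi_i\sim u_i/i$.

Given $x_{1:i-1}$, let $g_i(j)$ be the value of $q_i$ when $x_i=j$, multiplied by $2^{-\lambda(j-M_{i-1}+1)}$ if $j>M_{i-1}$. Then $\ell(x_{1:n})\ge\sum_{i\le n}\log(1/g_i(x_i))$. The total mass of $g_i$ on $j\le M_{i-1}$ is at most $1$. On $j>M_{i-1}$ it is at most $1/i$, by \eqref{eq:q} and Kraft's inequality for the Elias code. Apply the log-sum inequality to the measures $P^i(x_{1:i})$ and $P^{i-1}(x_{1:i-1})g_i(x_i)$, on the sets $\{\xi_i=1\}$ and $\{\xi_i=0\}$:
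\[
\EXP\log\frac{P(X_i)}{g_i(X_i)}\ge\pi_i\log(i\pi_i)+(1-\pi_i)\log(1-\pi_i)
\ge\pi_i\log\frac{i\pi_i}{\mathrm e}\sim d_i .
\]
Summing over $i$ gives $\EXP[\ell(X_{1:n})+\log P^n(X_{1:n})]\ge(1-o(1))\,m_n\log n$.

It remains to account for the normalization of $Q_n$. For the message $(1,\dots,1)$ we have $c_i=i$ and $M_{i-1}\le1$, and only the first symbol is censored. Lemma \ref{lem:length}, applied to the source $\delta_1$, shows that $-\log Z_n\le\ell(1,\dots,1)=O(\log n)$. Therefore
\[
D(P^n,Q_n)=\EXP\bigl[\ell(X_{1:n})+\log P^n(X_{1:n})\bigr]+\log Z_n\ge(1-o(1))\,m_n\log n,
\]
which completes the proof of Proposition \ref{prop:sharp}.

\end{document}
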